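\documentclass{amsart}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
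\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dirac}{\bm{\delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Equidistribution on random Fano hypersurfaces]
{Equidistribution and Poisson statistics of\\ rational points on random Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all Fano hypersurfaces of degree at least three and height at most $A$ have the number of rational points predicted by Manin and Peyre in a small adelic box, for heights up to a power of $A$. The box may shrink polynomially with $A$, and the predicted number may tend to infinity arbitrarily slowly. When the predicted number is bounded, the count follows a Poisson law up to an error that is exponentially small in the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

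For a smooth Fano variety $V$ over $\Q$, consider the diagonal embedding
\[
V(\Q)\hookrightarrow V(\A)=\prod_v V(\Q_v).
\]
The conjectures of Manin and Peyre \cite{FMT,Peyre} predict how many rational points of bounded height fall in a given part of $V(\A)$, in terms of its Tamagawa measure. For smooth hypersurfaces of degree $d$ in $\P^n$, the circle method confirms this if $n\ge(d-1)2^d$ \cite{Birch}.

In the full Fano range $n\ge d$, the known results concern random hypersurfaces. Le Boudec \cite{LB} computed the average number of rational points. Browning, Le Boudec and Sawin \cite{BLS} proved the Hasse principle for almost all hypersurfaces, as conjectured in \cite{PV}, except for cubic surfaces; that case was recently settled by Browning and Zanoli \cite{BZ}. Matsuzawa and Suzuki \cite{MS} raised the question of equidistribution for almost all hypersurfaces, and computed the average number of rational points in a small adelic box.

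An average does not show that a typical hypersurface has even one point in the box. In this paper we determine the number of points on a typical hypersurface, down to the scale at which a single point is expected.

\begin{definition}
Fix $n\ge d\ge3$ and put $\kappa=n+1-d$.
\begin{enumerate}
\item The height of a hypersurface $V\subset\P^n_\Q$ of degree $d$ is the Euclidean norm $\|F\|$ of the coefficient vector of a primitive integral equation $F$. For $x\in\P^n(\Q)$ with primitive coordinates $\xx\in\Z^{n+1}$, put $H(x)=\|\xx\|^\kappa$.
\item Let $d_v(x,y)=\|\xx\wedge\yy\|_v/(\|\xx\|_v\|\yy\|_v)$, with the Euclidean norm at $v=\infty$ and the maximum norm at $v=p$. Let $\xi\in\P^n(\A)$, $\sigma_\infty\in(0,1]$ and $\sigma_p=p^{-e_p}$, where $q=\prod_pp^{e_p}$ is a positive integer. The \emph{box} with centre $\xi$ and radii $\sigma$ is
\[
U=U(\xi,\sigma)=\prod_vU_v,\qquad U_v=\{x\in\P^n(\Q_v)\mid d_v(x,\xi_v)\le\sigma_v\}.
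\]
Its \emph{level} is $\q=q/\sigma_\infty$.
\item $\V(A;U)$ is the set of smooth hypersurfaces of degree $d$ and height at most $A$ with $V(\A)\cap U\ne\emptyset$. We put
\begin{align*}
N_V(B;U)&=\#\{x\in V(\Q)\cap U\mid H(x)\le B\},\\
\mathfrak M(V;U)&=\inf\{H(x)\mid x\in V(\Q)\cap U\}.
\end{align*}
\end{enumerate}
\end{definition}

We write $\dirac(F(\xx))\,d\xx$ for the Leray measure $|d\xx/dF|$ on the smooth part of $F=0$.

\begin{definition}
Let $\widetilde U_p$ be the set of primitive $\xx\in\Z_p^{n+1}$ lying over $U_p$, and let $\widetilde U_\infty$ be the set of $\xx\in\R^{n+1}$ lying over $U_\infty$ with $\|\xx\|\le1$. For smooth $V$ with primitive equation $F$, put
\[
c(V;U)=\frac12\prod_v\int_{\widetilde U_v}\dirac(F(\xx))\,d\xx .
\]
For $n\ge4$ the product converges absolutely, and $c(V;U)B$ is the Manin--Peyre prediction for $N_V(B;U)$; see \cite[\S5]{Peyre}. For $n=3$, where absolute convergence fails, we omit the primes $p>\log A$ that do not divide $q$.
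\end{definition}

In what follows $A\to\infty$, and $U$ and $B$ may vary with $A$. ``Almost all $V$'' means a proportion of $\V(A;U)$ that tends to $1$. ``Almost all $\xi$'' means all $\xi$ outside a set of measure $O(A^{-\delta})$, for some $\delta>0$, with respect to the standard probability measure on $\P^n(\A)$; this set may depend on $A,B,\sigma$. We shall see that $1/c(V;U)$ typically has the size of
\[
B_0=\frac{q}{\varphi(q)}\,A\q^{n-1}.
\]

\begin{theorem}\label{thm:main}
Let $\eps>0$, and suppose that $B/B_0\to\infty$ and $B\le A^{\kappa(n/2-\eps)}$. Then almost all $V\in\V(A;U)$ satisfy
\[
|N_V(B;U)-c(V;U)B|\le\eps\,c(V;U)B
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $\xi$, provided that $\q\le A^{1/2-\eps}$;
\item for almost all $\xi$, with no further condition on $\q$.
\end{enumerate}
\end{theorem}

The lower bound holds much further. Let $M$ be the largest of $n$ and the numbers $\lfloor(n+1)/(3h^2)\rfloor^h$, where $h$ is an integer with $2\le h\le d/2$. Then $M\ge2^{\lfloor\sqrt{d/6}\rfloor}$ for large $d$, and $M\gg_dn^{\lfloor d/2\rfloor}$.

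\begin{theorem}\label{thm:long}
Let $\eps>0$, and suppose that $B/B_0\to\infty$ and $B\le A^{\kappa(M/2-\eps)}$. For almost all $\xi$, almost all $V\in\V(A;U)$ satisfy $N_V(B;U)\ge(1-\eps)c(V;U)B$.
\end{theorem}

Our third theorem concerns the critical scale $B\asymp B_0$.

\begin{theorem}\label{thm:poisson}
Let $k=\max(2,\lfloor(n+1)/4\rfloor)$, and let $U$ be any box with $\q\le A^{1/(2n)}$. For all $t>0$ and $u\in[0,1]$,
\[
\limsup_{A\to\infty}\biggl|\frac1{\#\V(A;U)}\sum_{V\in\V(A;U)}(1-u)^{N_V(t/c(V;U);U)}-e^{-ut}\biggr|\le\frac{2(ut)^k}{k!}.
\]
In particular, for all $t>0$,
\[
\limsup_{A\to\infty}\biggl|\frac{\#\{V\in\V(A;U)\mid c(V;U)\,\mathfrak M(V;U)>t\}}{\#\V(A;U)}-e^{-t}\biggr|\le3e^{-k/4}.
\]
\end{theorem}

Thus, as $n\to\infty$ and uniformly in $d$, the number of small points becomes Poisson, and the least height multiplied by Peyre's constant becomes exponentially distributed. Elsenhans and Jahnel \cite{EJ} studied the relation between these two quantities numerically for diagonal cubic surfaces. Theorem~\ref{thm:poisson} is an analogue of S\"odergren's theorem on random lattices of large dimension \cite{Sod}.

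\begin{corollary}\label{cor:least}
Let $\psi=\psi(A)\to\infty$, $\eps>0$ and $\q\le A^{\theta-\eps}$, where $\theta=\frac{\kappa n-2}{2n-2}$. In both cases \textup{(a)} and \textup{(b)}, almost all $V\in\V(A;U)$ satisfy
\[
B_0/\psi\le\mathfrak M(V;U)\le\psi B_0 .
\]
For almost all $\xi$, the upper bound holds with $\theta=\frac{\kappa M-2}{2n-2}$.
\end{corollary}

\begin{corollary}\label{cor:equi}
Suppose that $B/A\to\infty$ and $B\le A^{\kappa(n/2-\eps)}$. Let $\mu_{V,B}$ be the uniform probability measure on $\{x\in V(\Q)\mid H(x)\le B\}$, and let $\tau_V$ be the Tamagawa probability measure on $V(\A)$. For every continuous $\phi\colon\P^n(\A)\to\R$, almost all $V\in\V(A;\P^n(\A))$ satisfy
$|\int\phi\,d\mu_{V,B}-\int\phi\,d\tau_V|\le\eps$.
\end{corollary}

\begin{proof}
Fix $\sigma$. Apply Theorem~\ref{thm:main}(a) to $U(\xi,\sigma)$ and to $\P^n(\A)$. It shows that the mean over $V$ of $|\mu_{V,B}(U)-\tau_V(U)|$ tends to $0$, uniformly in $\xi$. Integrating against $\phi(\xi)$ gives the assertion for the function whose value at $x$ is the mean of $\phi$ on $U(x,\sigma)$. For suitable $\sigma$, this function is uniformly as close to $\phi$ as we wish.
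\end{proof}

\begin{remark}
A lower bound for $\mathfrak M(V;U)$ of order $A\q^{n-1}$ is proved in \cite{MS}. It holds for every $\xi$, with $\q$ up to about $A^{1/(n+1)}$ if $n=d$, and up to about $A$ if $n\ge2d-1$. Corollary~\ref{cor:least} shows that this bound is sharp apart from the factor $q/\varphi(q)$. The case $U=\P^n(\A)$ gives the Hasse principle and least height theorems of \cite{BLS,BZ} for $d\ge3$, without their rates of convergence. The variance estimates of those papers have no local conditions and require $B\ll A(\log A)^{1/2}$.
\end{remark}

\begin{remark}
All our heights are bounded by a power of $A$. We prove nothing about the limit $B\to\infty$ on a fixed $V$, and so we do not obtain weak approximation in the usual sense. We expect the limits in Theorem~\ref{thm:poisson} to vanish for each fixed $n$, but we do not prove this.
\end{remark}

As in Zanoli \cite{Zan} and Browning--Zanoli \cite{BZ}, we work with points that are cut out by short linear forms. The idea of multiplying such forms to treat a pair of points is in \cite[Lemma~2.1]{BZ}. We encode the box in a single Euclidean lattice, bound the contribution of all other points, and extend the construction to many points and to forms of higher degree. We then compute factorial moments conditionally on the local behaviour of $V$, in coordinates in which the shrinking box has a limit.

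\section{Notations and conventions}

Put $s=n+1$ and $N=\binom{n+d}{d}$. Forms are identified with their coefficient vectors. For $x\in\P^n(\Q)$, let $x^\perp$ be the lattice of integral linear forms vanishing at $x$. It has rank $n$ and determinant $\|\xx\|$. The divisor function is denoted by $\tau$. The letter $\delta$ denotes a small positive constant, which we may decrease finitely many times. Implied constants may depend on $n,d,\eps,\delta$.

We always assume $B\gg B_0$ and $\log B\ll\log A$, and we put
\[
X=B^{1/\kappa},\qquad R=X/\q .
\]
Since $d\ge3$, we have
\begin{equation}\label{eq:R}
R^{n-2}\ge R^\kappa\gg A\q^{d-2}\ge A\q .
\end{equation}

For each place $v$ choose a matrix $g_v$ whose first column represents $\xi_v$, with $g_p\in\mathrm{GL}_s(\Z_p)$ and $g_\infty$ orthogonal. Put
\[
\varpi_p=p^{e_p},\qquad\varpi_\infty=\sigma_\infty,\qquad\gamma_v=g_v\operatorname{diag}(1,\varpi_v,\dots,\varpi_v).
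\]
To $\xx\in\Q^s$ we attach $\yy_p=\gamma_p^{-1}\xx$ and $\yy_\infty=X^{-1}\gamma_\infty^{-1}\xx$. Write $\yy=(y_0,\yy')$. Let $\Omega_p=\Z_p^\times\times\Z_p^n$ if $p\mid q$, let $\Omega_p=\Z_p^s\setminus p\Z_p^s$ otherwise, and let
\[
\Omega_\infty=\{\yy\in\R^s\setminus\{0\}\mid\|\yy'\|^2\le y_0^2+\varpi_\infty^2\|\yy'\|^2\le1\}.
\]
The set $\Omega_\infty$ is uniformly bounded and has volume $\asymp1$. A vector $\xx$ satisfies $\yy_v\in\Omega_v$ for all $v$ if and only if it is a primitive integral vector with $\|\xx\|\le X$ that represents a point of $U$. For $0\le\eta\le\frac12$, put
\[
\cX_\eta=\{x\in\P^n(\Q)\cap U\mid\eta X<\|\xx\|\le X\},\qquad\Omega_{\infty,\eta}=\Omega_\infty\setminus\eta\Omega_\infty .
\]

Each theorem is a statement about an arbitrary sequence of data $(A,U,B)$, so we may pass to a subsequence. We therefore assume that $g_\infty$ and every $\varpi_v$ converge. The limit of $\varpi_v$ may be $0$. Each $\Omega_p$ is then eventually constant.

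\section{Preliminaries on geometry of numbers}

We write $\lambda_a(\Lambda)$ for the successive minima of a Euclidean lattice $\Lambda$. The quotient by a primitive sublattice is given the metric of the orthogonal projection.

\begin{lemma}\label{lem:gn}
Let $\Lambda$ have rank $r$ and successive minima $\lambda_1,\dots,\lambda_r$.
\begin{enumerate}
\item We have $\det\Lambda\asymp\lambda_1\cdots\lambda_r$ and $\lambda_a\lambda_{r+1-a}(\Lambda^*)\asymp1$. There is a basis, called reduced, whose vectors have lengths $\asymp\lambda_a$; its dual basis has lengths $\asymp1/\lambda_a$. If $W\subset\Lambda$ is primitive with annihilator $W^\perp\subset\Lambda^*$, then $\det W=\det\Lambda\det W^\perp$.
\item The ball of radius $\rho$ about $0$ contains $\asymp\prod_a(1+\rho/\lambda_a)$ points of $\Lambda$. If $K$ is a convex subset of this ball, every translate of $\Lambda$ has
\[
\frac{\vol K}{\det\Lambda}+O\Bigl(\sum_{0\le a<r}\frac{\rho^a}{\lambda_1\cdots\lambda_a}\Bigr)
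\]
points in $K$.
\item If $\lambda_r\le1$, then $\Lambda$ has $\ll\rho\max(1,\rho)^{r-1}/\det\Lambda$ non-zero vectors of length at most $\rho$.
\item $\Z^s$ has $\ll\Delta^s$ primitive sublattices of determinant at most $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Chapters~V and VIII]{Cas} and \cite{Dav}, and for (iv) see \cite{Sch}. In (iii) we may assume $\rho\ge\lambda_1$, and then it follows from (ii).
\end{proof}

\section{Lattice point counting with local conditions}

We encode the box in the Euclidean lattice
\[
\Gamma=\{\xx\in\Z^s\mid\yy_p\in\Z_p^s\text{ for all }p\},\qquad|\xx|_*=\|\gamma_\infty^{-1}\xx\|/\q=R\|\yy_\infty\|.
\]
Lengths and volumes in $\Gamma$ and in its sublattices and quotients refer to $|\cdot|_*$.

\begin{lemma}\label{lem:Gamma}
We have $\det\Gamma=1/\q$ and $1/\q\le\lambda_1(\Gamma)\le\lambda_s(\Gamma)\le1$. If $x\in\P^n(\Q)\cap U$, then $\xx$ is a primitive vector of $\Gamma$ with $|\xx|_*\asymp\|\xx\|/\q$. The map $\ell\mapsto\ell/q$ identifies $x^\perp$ with the dual of $\Gamma/\Z\xx$, and changes lengths by a bounded factor.
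\end{lemma}

\begin{proof}
The lattice $\Gamma$ lies between $q\Z^s$ and $\Z^s$ and has index $q^n$ in the latter. This gives the first assertions. For $x$ as stated we have $\Gamma=\Z\xx+q\Z^s$, so the dual of $\Gamma/\Z\xx$ is $q^{-1}x^\perp$. If $\ell\circ g_\infty=(\ell_0,\ell')$, then $\ell/q$ has length $(\ell_0^2/\sigma_\infty^2+\|\ell'\|^2)^{1/2}$. Finally, $\ell(\xx)=0$ implies $|\ell_0|\le\sigma_\infty\|\ell\|$.
\end{proof}

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item Let $K$ be a convex subset of the ball of radius $\rho\ge1$, and let $m\ge1$. The number of $\xx\in K$ in a given class of $\Gamma/m\Gamma$ such that $\yy_p\in\Omega_p$ whenever $p\mid q$ and $p\nmid m$ is
\[
\frac{\q\vol K}{m^s}\prod_{p\mid q,\ p\nmid m}\Bigl(1-\frac1p\Bigr)+O(\tau(q)\q\rho^n).
\]
\item We have $\#\cX_\eta\sim\frac12\q R^s\vol\Omega_{\infty,\eta}\prod_p\vol\Omega_p\asymp\q R^s\varphi(q)/q$. For fixed $z$, as $\pm\xx$ runs over $\cX_\eta$, the vectors $(\yy_\infty,(\yy_p)_{p\le z})$ become uniformly distributed in $\Omega_{\infty,\eta}\times\prod_{p\le z}\Omega_p$.
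\end{enumerate}
\end{lemma}

\begin{proof}
For $p\mid q$, the condition $\yy_p\notin\Omega_p$ defines a sublattice of index $p$. Use M\"obius inversion and Lemma~\ref{lem:gn}(ii). The successive minima of a sublattice are at least those of $\Gamma$, so each error term is $O(\q\rho^n)$. This proves (i).

For (ii), note that $\Omega_\infty\cup\{0\}$ is a union of two convex sets. By (i) and \eqref{eq:R}, it remains to remove the non-zero $\xx\in p\Gamma$ with $p\nmid q$ and $p>z'$, where $z'$ is large. By (i), the primes $p\le R^{1/2}$ remove a proportion $O(1/z')+o(1)$. By Lemma~\ref{lem:gn}(iii), the larger primes remove $\ll\sum_{p\ll X}\q R^{1+n/2}/p$ vectors, which is negligible.
\end{proof}

\begin{lemma}\label{lem:irregular}
For $Y\ge1$, the number of $x\in\cX_0$ with $\lambda_n(x^\perp)>Y$ is
\[
\ll\q R^s\Bigl(\frac{X}{Y^n}+\Bigl(\frac{\q}{Y}\Bigr)^{n-1}+\frac1A\Bigr)(\log A)^2 .
\]
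\end{lemma}

\begin{proof}
For such $x$, Lemma~\ref{lem:Gamma} gives $\lambda_1(\Gamma/\Z\xx)\ll1/Y$. Hence $\xx$ lies in a primitive sublattice of $\Gamma$ of rank two whose minima $l\le l'$ satisfy $1/\q\le l$, $l'\ll R$ and $ll'\ll R/Y$. Fix dyadic ranges for $l$ and $l'$. Apply Lemma~\ref{lem:gn}(iii) to $\Gamma$, and then to the quotient of $\Gamma$ by the shortest vector of the sublattice. The number of sublattices is
\[
\ll\q l\max(1,l)^n\cdot\q ll'\max(1,l')^{n-1},
\]
and each contains $\ll R^2/(ll')$ points of $\cX_0$. After division by $\q R^s$, the total is
\[
\ll\q R^{1-n}\,l\max(1,l)^n\max(1,l')^{n-1}.
\]
If $l\ge1$, this is at most $\q R^{1-n}(ll')^n\ll X/Y^n$. If $l<1\le l'$, it is $\ll\q l^{2-n}Y^{1-n}\le(\q/Y)^{n-1}$. If $l'<1$, it is $\ll1/A$ by \eqref{eq:R}.
\end{proof}

For linearly independent $x_1,\dots,x_j\in\cX_0$, let $W_a$ be the intersection of $\Gamma$ with the span of $\xx_1,\dots,\xx_a$, and put
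\begin{equation}\label{eq:D}
D_a=\frac{R\det W_{a-1}}{\det W_a},\qquad
D=D_1\cdots D_j=\frac{R^j}{\det W_j}=\prod_v\|\yy_{1,v}\wedge\dots\wedge\yy_{j,v}\|_v^{-1}.
\end{equation}
We have $D_a\gg1$, and $W_a$ has $\ll R^a/\det W_a$ points of length $O(R)$.

\begin{lemma}\label{lem:tail}
Let $2\le a\le n$ and $t\gg1$, and fix independent $x_1,\dots,x_{a-1}\in\cX_0$. The proportion of $x_a\in\cX_\eta$ that are independent of them and satisfy $t\le D_a<2t$ is
\[
\ll\min(t,R)^{a-s}\log A .
\]
The factor $\log A$ may be omitted if $t\le R^{1/(2s)}$.
\end{lemma}

\begin{proof}
The image of $\xx_a$ in $\Gamma/W_{a-1}$ is $m\bb$, where $\bb$ is primitive of length $R/D_a$ and $1\le m\ll t$. By Lemma~\ref{lem:gn}(iii), the number of choices of $\bb$ is
\[
\ll\q\det W_{a-1}\cdot(R/t)\max(1,R/t)^{s-a}.
\]
Each determines $W_a$, which contains $\ll R^{a-1}t/\det W_{a-1}$ points of $\cX_0$. Since $q/\varphi(q)\ll\log A$, the first bound follows.

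For the second, fix $m$. Then $\xx_a$ lies in one of $m^{a-1}$ classes modulo $m\Gamma$, and in a convex set of volume $\ll R^s(m/t)^{s-a+1}$. By Lemma~\ref{lem:count}(i), the number of $x_a$ is
\[
\ll\sum_{m\ll t}\Bigl(\q R^s\frac{\varphi(q)}q\cdot\frac{m}{\varphi(m)}\,t^{a-s-1}+m^{a-1}\tau(q)\q R^n\Bigr).
\]
This is $\ll t^{a-s}\#\cX_\eta$ if $t^s\le R^{1/2}$.
\end{proof}

\section{Key lemmas}

Let $\Lambda(x_1,\dots,x_j)$ be the lattice of integral forms of degree $d$ that vanish at $x_1,\dots,x_j$. We say that a lattice is \emph{$Y$-generated} if its largest successive minimum is $O(Y)$. The algebraic fact behind part (i) of the next lemma is a special case of a result of Conca and Herzog \cite{CH}; we include a proof.

\begin{lemma}\label{lem:product}
Let $x_1,\dots,x_j\in\cX_0$ be distinct.
\begin{enumerate}
\item If $j\le d$, then $\Lambda(x_1,\dots,x_j)\otimes\Q$ is spanned by the products $\ell_1\cdots\ell_jG$, where $\ell_a\in x_a^\perp$ and $G$ is a monomial. In particular, $\Lambda(x_1,\dots,x_j)$ is $\prod_a\lambda_n(x_a^\perp)$-generated.
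\item If the points are linearly independent, then $\Lambda(x_1,\dots,x_j)$ is $X^{2j}$-generated, and it has no other common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $j$, for all degrees $d\ge j$ at once. The case $j=1$ is clear. Let $\phi$ be a linear functional that kills the products. By induction, for $\ell\in x_j^\perp$ there are numbers $c_a(\ell)$ such that $\phi(\ell G)=\sum_{a<j}c_a(\ell)G(\xx_a)$ for all $G$ of degree $d-1$. Forms $G'$ of degree $d-2$ take arbitrary values at $\xx_1,\dots,\xx_{j-1}$. Evaluating $\phi(\ell\ell'G')$ in two ways therefore gives $c_a(\ell)\ell'(\xx_a)=c_a(\ell')\ell(\xx_a)$. Hence $c_a(\ell)=c_a\ell(\xx_a)$ for some constants $c_a$. The functional $F\mapsto\phi(F)-\sum_{a<j}c_aF(\xx_a)$ then kills all forms vanishing at $x_j$. So $\phi$ kills $\Lambda(x_1,\dots,x_j)$.

(ii) Choose linear forms $\ell_a$ that vanish at all the points except $x_a$. The ideal of the points is generated by the $\ell_a\ell_b$ with $a\ne b$ and by the linear forms vanishing at all the points. By Cramer's rule, all these linear forms can be taken integral and of norm $O(X^j)$.
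\end{proof}

To estimate the contribution of points without short equations, put
\[
E(x)=\prod_{a=1}^n\max\bigl(1,\lambda_a(x^\perp)/A\bigr).
\]

\begin{lemma}\label{lem:excess}
For $\|\xx\|\le X$ and every $\eps>0$, the lattice $\Lambda(x)$ has $\ll A^{N-1+\eps}E(x)^d/\|\xx\|^d$ elements of norm $O(A)$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\{\ell(\xx)\mid\ell\in\Z^s,\ \|\ell\|\le A\}$. By Lemma~\ref{lem:gn}(ii), each value is taken $\ll A^nE(x)/\|\xx\|$ times, so $\#\mathcal A\gg A\|\xx\|/E(x)$. Let $u_0$ be a coordinate form with $|u_0(\xx)|\gg\|\xx\|$. Then $\mathcal A$ meets $\gg\|\xx\|/E(x)$ residue classes modulo $u_0(\xx)$. By M\"obius inversion and Lemma~\ref{lem:gn}(ii), there is an integral linear form $u_1$ of norm $O(A^\eps)$ with $\gcd(u_0(\xx),u_1(\xx))=1$.

Consider the forms $\sum_{a<d}u_0^au_1^{d-1-a}\ell_a$ with $\|\ell_a\|\le A$. Let $\ell_{d-1}(\xx)$ run over $\mathcal A$, and let the other $\ell_a(\xx)$ run over representatives in $\mathcal A$ of the classes modulo $u_0(\xx)$. Reducing successively modulo powers of $u_0(\xx)$ shows that the resulting values at $\xx$ are distinct. So $\gg A\|\xx\|^d/E(x)^d$ cosets of $\Lambda(x)$ contain a form of norm $O(A^{1+d\eps})$. There are $O(A^{N(1+d\eps)})$ integral forms of that size, and the lemma follows on renaming $\eps$.
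\end{proof}

\begin{proposition}\label{prop:bad}
Suppose that $Y\le A^{1/2}$, $\q\le A^{-\delta}Y$ and $X\le A^{-\delta}Y^n$. Put $\delta_1=\delta/(4n)$. Let $\mathcal B$ be the set of $x\in\P^n(\Q)$ with $\|\xx\|\le X$ such that $\lambda_n(x^\perp)>Y$ or $\|\xx\|\le A^{-\delta_1}X$. Then
\begin{equation}\label{eq:bad}
\sum_{x\in\mathcal B\cap U}\frac{E(x)^d}{\|\xx\|^d}\ll A^{-\delta_1}\frac{B}{\q^n}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:gn}(iii) and \ref{lem:Gamma}, the box contains $\ll T\max(1,T/\q)^n$ points with $\|\xx\|\le T$. The points with $\|\xx\|\le\q$ have $E(x)\ll1$, so they contribute $O(1)$. This is acceptable, since $B/\q^n\gg A^{1/2}$. The other points with $E(x)=1$ and $\|\xx\|\le A^{-\delta_1}X$ contribute $\ll A^{-\delta_1}B/\q^n$. By Lemma~\ref{lem:irregular}, the remaining points with $E(x)=1$ contribute $\ll A^{d\delta_1-\delta}(\log A)^2B/\q^n$.

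Now consider the points with $\|\xx\|\asymp T\ge\q$ and $E(x)\asymp E$ for which exactly $r\ge1$ minima of $x^\perp$ exceed $A$. Let $W\subset\Z^s$ be the lattice on which the first $n-r$ vectors of a reduced basis of $x^\perp$ vanish. It has rank $r+1$, and its determinant in the usual metric is $\asymp\Delta$, where $\Delta=T/(A^rE)$. There are $O(\Delta^s)$ such lattices.

By Lemmas~\ref{lem:gn}(i) and \ref{lem:Gamma}, the sublattice $W\cap\Gamma$ of $\Gamma$ has determinant $\asymp\Delta/\q$. Moreover, $(W\cap\Gamma)/\Z\xx$ is generated by the last $r$ vectors of the dual basis, which have length $O(1/A)$. So $W\cap\Gamma$ is $(T/\q)$-generated, and it contains $\ll(T/\q)^{r+1}\q/\Delta$ of our points. Since $d\le n$, the contribution is
\[
\ll\frac{E^d}{T^d}\,\Delta^n\q\Bigl(\frac T\q\Bigr)^{r+1}
\ll T^\kappa\Bigl(\frac{T}{\q A^n}\Bigr)^r
\ll\frac{B}{\q^n}\cdot\frac{\q^{n-1}X}{A^n}\le A^{-1/2}\frac B{\q^n}.
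\]
Summing over $r$ and over the $O((\log A)^2)$ dyadic pairs $(T,E)$ completes the proof.
\end{proof}

Forms of higher degree give much shorter equations. The next lemma is used only for Theorem~\ref{thm:long}.

\begin{lemma}\label{lem:higher}
Let $h\ge2$ and $m\ge2$ satisfy $3h^2m\le s$, and put $Y=X^{1/m^h}$. For all but $O(X^{s-\delta})$ points $x\in\P^n(\Q)$ with $\|\xx\|\le X$, the lattice of integral forms of degree $h$ vanishing at $x$ is $Y$-generated.
\end{lemma}

\begin{proof}
Let $\nu(\xx)$ be the vector of monomials of degree $h$. If the largest minimum of the lattice exceeds a large multiple of $Y$, then by duality there are $\alpha\in\R$ and an integral vector $\bb\notin\Q\nu(\xx)$ with
\[
\|\alpha\nu(\xx)-\bb\|\le1/Y.
\]
Write $\langle\cdot\rangle$ for the distance to the nearest integer, and put $Z(\alpha)=\min_{r\ge1}(r+X^h\langle r\alpha\rangle)$. Dirichlet's theorem gives $Z(\alpha)\ll X^{h/2}$.

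Suppose first that $Z(\alpha)\le Y^{1/3}$. Write $r\alpha=a+\beta$ with $a\in\Z$, $r\le Y^{1/3}$ and $|\beta|\le Y^{1/3}X^{-h}$. Then $\beta\nu(\xx)$ lies within $Y^{-2/3}$ of the non-zero integral vector $r\bb-a\nu(\xx)$. If $x_0$, say, is the largest coordinate of $\xx$, it follows that $\beta x_0^{h-1}\xx$ has norm $\gg1$ and lies within $Y^{-2/3}$ of an integral vector of norm $O(Y^{1/3})$. So $\xx$ lies in one of $O(Y^{s/3})$ cones of angle $O(Y^{-2/3})$. These contain $O(X^sY^{(1-n)/3})$ of our points.

Now suppose that $Z\le Z(\alpha)<2Z$ with $Z\ge Y^{1/3}$. Put $Y'=Z^{1/(hm^h)}$, so that $Y'\ll Y$ and $Y'\le Z^{1/8}$. Modulo $1$, these $\alpha$ lie in $O(Z^2Y')$ intervals of length $X^{-h}/Y'$. Fix one such $\alpha$ in each interval. It suffices to show that, for each of them, the probability that an integral $\xx\in[-X,X]^s$ satisfies
\begin{equation}\label{eq:mono}
\langle\alpha G(\xx)\rangle\ll1/Y'\quad\text{for all monomials $G$ of degree $h$}
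\end{equation}
is $O(Z^{-3})$.

Choose $3h$ disjoint blocks of coordinates, each made of $h$ groups of $m$ coordinates. In each block, keep only the $m^h$ monomials that contain one coordinate from each group. The blocks are independent, so we need the bound $O(Z^{-1/h})$ for one block.

Majorize the law of each coordinate by a multiple of a Fej\'er probability measure on $[-2X,2X]$. Its Fourier transform at $\beta$ lies in $[0,1]$ and is $O(1/(X\langle\beta\rangle))$. Majorize each condition in \eqref{eq:mono} by a trigonometric polynomial of degree at most $Y'$ with coefficients $O(1/Y')$. The probability is then
\[
\ll Z^{-1/h}+\max_G\bigl|\operatorname{mean}e^{2\pi i\alpha G(\xx)}\bigr|,
\]
where $G$ runs over the non-zero integral multilinear forms in the $h$ groups with coefficients at most $Y'$ in absolute value.

The mean over one group is a product of factors in $[0,1]$, one for each variable. So the total mean is non-negative and does not decrease when variables are set equal to $0$. We may therefore replace $G$ by one of its terms $gx_1\cdots x_h$, where $g\ne0$. Put $Z'=Z(g\alpha)\ge Z/Y'$. By Dirichlet's theorem there is a reduced fraction $a/r$ with $r\le2X^h/Z'$ and $|rg\alpha-a|\le Z'/(2X^h)$, and then $r\ge Z'/2$. The divisor bound and \cite[Lemma~2.2]{Vau} show that the mean is
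\[
\ll\frac1X+X^{\eps-h}\sum_{1\le b\le(2X)^{h-1}}\min\Bigl(X,\frac1{\langle g\alpha b\rangle}\Bigr)
\ll X^{2\eps}\Bigl(\frac1X+\frac{Y'}{Z}\Bigr).
\]
Since $Y^{1/3}\le Z\ll X^{h/2}$, this is $O(Z^{-1/h})$ for small $\eps$.
\end{proof}

\begin{definition}
Let $k\ge2$. A set $\cG\subset\cX_0$ is \emph{$k$-good} if the following hold for some $\delta>0$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\#(\cX_0\setminus\cG)\ll A^{-\delta}\q R^s$.
\item For $1\le j\le k$ and independent $x_1,\dots,x_j\in\cG$, the lattice $\Lambda(x_1,\dots,x_j)$ is $A^{1-\delta}$-generated.
\item Either $k=2$ and $\lambda_n(x^\perp)\ll A^{-\delta}R^{n-2}$ on $\cG$, or $3\le k\le s/4$ and $\q\le A^{1/(2n)}$.
\end{enumerate}
It is \emph{exhaustive} if moreover, for fixed $C$ and $\eta\in(0,\frac12]$,
\begin{equation}\label{eq:exh}
\frac{\q}{A^N}\sum_{x\in\cX_0\setminus(\cG\cap\cX_\eta)}\#\{F\in\Lambda(x)\mid\|F\|\le CA\}\ll_C(\eta^\kappa+o(1))\frac B{B_0}.
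\end{equation}
\end{definition}

\begin{proposition}\label{prop:good}
In the setting of Theorem~\ref{thm:main} there is an exhaustive $2$-good set, and in that of Theorem~\ref{thm:long} there is a $2$-good set. In both cases the condition $B/B_0\to\infty$ may be weakened to $B\gg B_0$. In the setting of Theorem~\ref{thm:poisson}, with $B\asymp B_0$, there is an exhaustive $k$-good set.
\end{proposition}

\begin{proof}
For Theorem~\ref{thm:main}, take $Y=A^{1/2-\delta}$ and $\cG=\{x\in\cX_0\mid\lambda_n(x^\perp)\le Y\}$. Then (G2) follows from Lemma~\ref{lem:product}(i), and (G3) follows from \eqref{eq:R}. In case (a), Proposition~\ref{prop:bad} gives \eqref{eq:bad}. In case (b), apply that proposition to the box $\P^n(\A)$. A given point lies in $U(\xi,\sigma)$ for a set of $\xi$ of measure $O(\q^{-n})$. By Markov's inequality, \eqref{eq:bad} holds with $A^{-\delta_1/2}$ on the right for almost all $\xi$.

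In both cases (G1) follows, because $E(x)\ge1$. By Lemma~\ref{lem:excess}, the points of $\mathcal B$ contribute $o(B/B_0)$ to \eqref{eq:exh}. The other points in that sum lie in $\cG$ and satisfy $A^{-\delta_1}X<\|\xx\|\le\eta X$. For them $\Lambda(x)$ is $A$-generated and has determinant $\asymp\|\xx\|^d$. By Lemma~\ref{lem:count}(i), there are $\ll T^s\q^{-n}\varphi(q)/q$ of them with $\|\xx\|\asymp T$. Summing over dyadic $T$ gives \eqref{eq:exh}.

For Theorem~\ref{thm:long} we may assume $M=m^h>n$. Let $\cG$ consist of the $x\in\cX_0$ that satisfy the conclusion of Lemma~\ref{lem:higher} and have $\lambda_n(x^\perp)\le A^\delta X^{1/n}$. Lemma~\ref{lem:higher}, Lemma~\ref{lem:irregular} for the box $\P^n(\A)$, and Markov's inequality give (G1) for almost all $\xi$. Since $2h\le d$, Lemma~\ref{lem:product}(i) shows that $\Lambda(x_1,x_2)\otimes\Q$ is spanned by monomial multiples of products $G_1G_2$, where $G_a$ has degree $h$ and vanishes at $x_a$. So $\Lambda(x_1,x_2)$, like $\Lambda(x_1)$, is $X^{2/M}$-generated, which gives (G2). Finally, \eqref{eq:R} gives $X\ll R^{n-1}/A$, and (G3) follows.

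For Theorem~\ref{thm:poisson}, note that $B\ll A^{3/2-1/(2n)}\log A$. If $k=2$, we are in case (a). If $k\ge3$, argue as in case (a) with $Y=A^{3/(2n)}$. Only (G2) needs comment. If $k\le d$, it follows from Lemma~\ref{lem:product}(i), since $Y^k\le A^{1/2}$. If $k>d$, then $\kappa>3k$ and $X^{2k}\ll A^{3k/\kappa}$, so it follows from Lemma~\ref{lem:product}(ii).
\end{proof}

\section{Local densities and the Lang--Weil estimate}

From now on, $\cG$ is a $k$-good set. Given a form $F$ of degree $d$, define $\ff_v=(f_0,\dots,f_d)\in\Q_v^N$ by writing $F\circ g_p$, or $A^{-1}F\circ g_\infty$, as
\[
\varpi_vf_0y_0^d+\sum_{a=1}^dy_0^{d-a}f_a(\yy'),
\]
where $f_a$ is a form of degree $a$. Put
\[
P_v(\ff;\yy)=f_0y_0^d+\sum_{a=1}^d\varpi_v^{a-1}y_0^{d-a}f_a(\yy'),\qquad
w_v(\ff)=\frac1{\vol\Omega_v}\int_{\Omega_v}\dirac(P_v(\ff;\yy))\,d\yy .
\]
These definitions make sense for $\varpi_v=0$ as well. We have
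\begin{equation}\label{eq:FP}
F(\xx)=\varpi_pP_p(\ff_p;\yy_p)=AX^d\varpi_\infty P_\infty(\ff_\infty;\yy_\infty).
\end{equation}
A change of variables gives
\begin{equation}\label{eq:mu}
c(V;U)B=\mu\prod_vw_v(\ff_v),\qquad\text{where}\quad\mu=\frac{B}{2A\q^{n-1}}\prod_v\vol\Omega_v\asymp\frac B{B_0}.
\end{equation}
For $n=3$ this holds up to a factor $1+o(1)$, with the product of the $w_v$ truncated as in the definition of $c(V;U)$.

Let $L$ be the lattice of integral forms with $\ff_p\in\Z_p^N$ for all $p$. It has index $q$ in $\Z^N$, and it contains every integral form that has a zero in each $U_p$. If $F$ has a zero in $U_\infty$, then $\|\ff_\infty\|\asymp\|F\|/A$. Fix a ball $\cK\subset\R^N$ about $0$ that contains $\ff_\infty$ for every such $F$ with $\|F\|\le A$. For a function $\Theta$ on $L$, put
\[
\E[\Theta]=\frac{\q}{A^N}\sum_{F\in L,\ \ff_\infty\in\cK}\Theta(F).
\]
The \emph{mass} of a subset of $L$ is the value of $\E$ on its indicator function.

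If $x\ne x'$ are points of $\cG$, then $\Lambda(x)+\Lambda(x')$ has finite index in $L$. By (G2), in the coordinates $\ff_\infty$ the lattice $L$ is therefore $A^{-\delta}$-generated. Its determinant in these coordinates is $\q/A^N$. So, for fixed $z$, the image of $\E$ under $F\mapsto\ff=(\ff_\infty,(\ff_p)_{p\le z})$ converges weakly to the product measure $d\ff$ on
\[
\cF_z=\cK\times\prod_{p\le z}\Z_p^N .
\]

\begin{lemma}\label{lem:local}
Let $1\le j\le n$ and $\eta>0$. For independent $\yy_1,\dots,\yy_j$ in $\Omega_p$ or $\Omega_{\infty,\eta}$, let $\Phi_v=\int\prod_a\dirac(P_v(\ff;\yy_a))\,d\ff$, the integral being over $\Z_p^N$ or $3\cK$ respectively.
\begin{enumerate}
\item We have $\Phi_v\le C_v\|\yy_1\wedge\dots\wedge\yy_j\|_v^{-1}$, where $C_v\ll_\eta1$ and $C_p=1$ for $p>j$. Also $\Phi_p\ge1$.
\item For bounded Borel functions $\Psi$ of bounded support,
\[
\frac1{(\vol\Omega_v)^j}\int_{\Omega_v^j}\int\Psi(\ff)\prod_a\dirac(P_v(\ff;\yy_a))\,d\ff\,d\yy_1\cdots d\yy_j=\int\Psi w_v^j\,d\ff<\infty .
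\]
If $v=\infty$ and the outer integral is restricted to $\Omega_{\infty,\eta}^j$, then $w_\infty$ is replaced by $(1-\eta^\kappa)w_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $\Phi_p$ is the index in $\Z_p^j$ of the image of the evaluation map $\ff\mapsto(P_p(\ff;\yy_a))_a$. The number $\Phi_\infty$ is at most a constant times the inverse of the Jacobian of the real evaluation map. We bound both by restricting this map to the forms $u^{d-1}\ell$, where $\ell$ is an arbitrary linear form and $u$ is a fixed one.

If $p\mid q$, or if $v=\infty$ and $\varpi_\infty\le\frac12$, take $u=y_0$. Otherwise $P_v(\ff;\cdot)$ runs over all forms, with bounded distortion of the coefficients. We then take $u$ of norm $1$ with $|u(\yy_a)|_v\gg_\eta1$ for all $a$. For $p>j$ all the $u(\yy_a)$ can be made units, since $j$ hyperplanes do not cover $\F_p^s$. This gives (i).

(ii) We may assume $\Psi\ge0$. Both sides integrate $\Psi$ against the Leray measure of the variety $P_v(\ff;\yy_1)=\dots=P_v(\ff;\yy_j)=0$. It suffices to do so over the locus where the $\yy_a$ are independent smooth zeros. Indeed, for fixed $\ff$, almost every $j$-tuple of smooth zeros is independent. For fixed independent $\yy_a$, almost every $\ff$ vanishing at them is smooth there, as one sees from $u^{d-1}\ell$ with $\ell\ne0$ vanishing at all the $\yy_a$. The last assertion follows from homogeneity. Finiteness then follows from (i), since $\|\yy_1\wedge\dots\wedge\yy_j\|_v^{-1}$ is locally integrable for $j\le n$.
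\end{proof}

\begin{lemma}\label{lem:large}
Let $z$ be large. Outside a set of mass $O(z^{-1/4})+o(1)$, the form $F$ is non-singular, it is non-zero modulo every $p>z$, it has a zero in $U_p$ for every $p>z$, and
\[
\prod_{p>z}w_p(\ff_p)=1+O(z^{-1/4}).
\]
For $n=3$, the product is truncated as before.
\end{lemma}

\begin{proof}
Put $Z=A^{\delta/3}$. For $m\le Z^2$, the classes of $L/mL$ have equal mass up to a factor $1+O(1/Z)$. In the coordinates of a reduced basis of $L$, each variable has a range of length $\gg A^\delta$. Hence a polynomial of bounded degree on $L$ that is non-zero modulo a prime $p>Z$ vanishes modulo $p$ on a set of mass $O(1/Z)$. The same holds over $\Z$, so we may assume that $F$ is non-singular. Note also that a non-zero integer of size $A^{O(1)}$ has $O(1)$ prime factors exceeding $Z$.

Let $p\mid q$. If $f_1\not\equiv0\pmod p$, then $w_p=1$, since $P_p\equiv y_0^{d-1}(f_0y_0+f_1(\yy'))\pmod p$. The set where this fails for some $p>z$ dividing $q$ has mass $O(1/z+1/Z)$.

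From now on let $p\nmid q$. A general singular hypersurface has exactly one singular point, and it is a node. So there are coprime integral homogeneous polynomials $Q_1,Q_2$ in the coefficients with the following property for large $p$: unless $p$ divides both $Q_1(F)$ and $Q_2(F)$, the reduction of $F$ defines a hypersurface that is smooth or has a single node. The set where both are divisible by some $p\in(z,Z]$ has mass $O(1/z)$.

For $p>Z$ we use the argument of Ekedahl \cite{Eke}. Choose $G\in L$ with $\|\ff_\infty(G)\|\ll A^{-\delta}$ and $Q_1(G)Q_2(G)\ne0$. The $O(1)$ primes $p>Z$ dividing $Q_1(G)$ account for mass $O(1/Z)$. The resultant in $t$ of $Q_1(F+tG)$ and $Q_2(F+tG)$ is a non-zero polynomial in $F$, and it is constant on the lines $F+\Z G$. We may discard the lines on which it vanishes. On any other line only $O(1)$ primes $p>Z$ can divide both $Q_1$ and $Q_2$. If $p\nmid Q_1(G)$, this happens for $O(1)$ classes of $t$ modulo $p$. Each line that meets $\cK$ has $\gg A^\delta$ points in $2\cK$, so the total mass is $O(1/Z)$.

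For the remaining $F$, every reduction modulo $p>z$ is geometrically integral. By \cite{LW} and Hensel's lemma, the smooth points modulo $p$ contribute $1+O(p^{-1/2})$ to $w_p$. On the residue disc of a node, the Morse lemma turns the affine equation into a unimodular quadratic form in $n\ge3$ variables plus a constant, and the disc contributes $O(p^{2-n})$. The mean of $\sum p^{-1/2}$, taken over the primes $p>z$ of nodal reduction, is $O(z^{-1/2})+o(1)$. By Markov's inequality these primes are harmless.

At a prime of smooth reduction, $w_p=1+b_p$ with $b_p=p\,\#V(\F_p)/\#\P^n(\F_p)-1$. Deligne's bound \cite[Th\'eor\`eme~8.1]{Del} gives $b_p\ll p^{-(n-1)/2}$, and this finishes the proof for $n\ge4$.

Let $n=3$. As $F$ runs over all forms modulo $p$, its values at distinct points are pairwise independent. So $b_p$ has mean $0$ and variance at most $p^{-2}$. It follows that
\[
\E\Bigl[\Bigl(\sum_{z<p\le\log A,\ p\nmid q}b_p\Bigr)^2\Bigr]\ll\frac1z+o(1).
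\]
Since $b_p\ll p^{-1/2}$ at the nodal primes, Chebyshev's inequality completes the proof.
\end{proof}

Let $w^{(z)}=w_\infty\prod_{p\le z}w_p$ be the function on $\cF_z$ formed with the \emph{limiting} values of the $\varpi_v$. Express the conditions that $\|F\|\le A$ and that $F\not\equiv0\pmod p$ for all $p\le z$ in terms of $\ff$, again with the limiting $g_\infty$ and $\varpi_v$. Let $\cO_z\subset\cF_z$ be the set where these conditions hold and $w^{(z)}>0$.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item The function $w^{(z)}$ and the indicator of $\cO_z$ are continuous almost everywhere. The measure of $\cO_z$ has a positive lower bound independent of $z$. The measure of $\{\ff\in\cO_z\mid w^{(z)}\notin[c,1/c]\}$ tends to $0$ with $c$, uniformly in $z$.
\item Outside a set of mass $O(z^{-1/4})+o(1)$, a form $F$ is a primitive equation of some $V\in\V(A;U)$ if and only if $\ff\in\cO_z$, and then
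\[
c(V;U)B=\mu w^{(z)}(\ff)(1+O(z^{-1/4})).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take the limiting $\varpi_v$. The forms $P_v(\ff;\cdot)$ have no common zero on $\Omega_v$. By Sard's theorem, for almost every $\ff$ the zeros in $\Omega_v$ are smooth. For $v=\infty$ the zero set is also transverse to the cone $(1-\varpi_\infty^2)\|\yy'\|^2=y_0^2$, which is a hyperplane if $\varpi_\infty=1$. At such $\ff$, the implicit function theorem shows that $w_v$ is jointly continuous in $(\ff,\varpi_v)$. If moreover $w_v(\ff)=0$, then there are no zeros in $\Omega_v$ for nearby $(\ff,\varpi_v)$. This gives the continuity in (i). Together with \eqref{eq:mu}, Lemma~\ref{lem:large} and the weak convergence of $\E$, it also gives (ii).

The set $\cO_z$ is a product of local sets. Each has positive measure, since it contains a neighbourhood of a suitable multiple of $y_0^{d-1}y_1$. For large $p$ the local measure is $1-O(p^{-2})$, by the proof of Lemma~\ref{lem:large}.

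Two random vectors of $\Omega_p$ are proportional modulo $p^l$ with probability $O(p^{-ln})$. So Lemma~\ref{lem:local} gives $\int w_p=1$ and $\int w_p^2=1+O(p^{1-n})$. Hence $\prod_{z_0<p\le z}w_p$ has mean $1$ and variance $O(1/z_0)$. The last assertion of (i) is clear for a fixed $z_0$, and this estimate makes it uniform in $z$.
\end{proof}

\section{Asymptotic formula for the factorial moments}

Fix $\eta\in(0,\frac12]$. Let $S_j(F)$ be the number of ordered $j$-tuples of linearly independent zeros of $F$ in $\cG\cap\cX_\eta$, with $S_0=1$. Put $w_\eta^{(z)}=(1-\eta^\kappa)w^{(z)}$.

\begin{lemma}\label{lem:ui}
Let $1\le j\le k$. The mean of $D^{1+\delta}$ over the independent $j$-tuples in $\cG\cap\cX_\eta$ is $O_\eta(1)$. If $k\ge3$, the same holds for $D^2$.
\end{lemma}

\begin{proof}
We have $D_1\ll1/\eta$. Consider first the tuples with $D_a\le R$ for all $a\ge2$. For $t\le R$, the bound in Lemma~\ref{lem:tail} is $O(t^{a-s+1/10})$. Here $s-a\ge2$, and $s-a\ge9$ if $k\ge3$. Summing over $x_j,x_{j-1},\dots$ in turn shows that these tuples contribute $O_\eta(1)$.

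The other tuples form a proportion $O(R^{k-s}(\log A)^2)$. If $k=2$, then Lemma~\ref{lem:Gamma} and (G3) give $D\ll_\eta R\lambda_n(x_1^\perp)\ll A^{-\delta}R^{n-1}$. This suffices for an exponent close enough to $1$. If $k\ge3$, then Lemmas~\ref{lem:gn}(i) and \ref{lem:Gamma} give $\det W_j\gg1/\q$, so $D^2\ll\q^2R^{2k}$. This suffices because $R^{s-3k}\gg A^{1/4}$ and $\q^2\le A^{1/11}$.
\end{proof}

\begin{proposition}\label{prop:moments}
Let $0\le j\le k\le z$, and let $\Psi\colon\cF_z\to[0,1]$ be continuous almost everywhere. Then
\[
\limsup_{A\to\infty}\Bigl|\mu^{-j}\,\E[\Psi(\ff)S_j]-\int_{\cF_z}\Psi\,(w_\eta^{(z)})^j\,d\ff\Bigr|\ll_\eta z^{-\delta}.
\]
For $j\le1$, the left side is $0$.
\end{proposition}

\begin{proof}
The case $j=0$ is the weak convergence of $\E$, so let $j\ge1$. Extend $\Psi$ by zero and approximate it from above and below. We may thus drop the condition $\ff_\infty\in\cK$ from $\E$, and assume that $\Psi$ is continuous, locally constant in the $\ff_p$, and supported where $\ff_\infty\in2\cK$.

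Fix an independent $j$-tuple in $\cG\cap\cX_\eta$, and put $\Lambda=\Lambda(x_1,\dots,x_j)\subset L$. In the coordinates $\ff_\infty$, the lattice $\Lambda$ is $A^{-\delta}$-generated. So the sum of $\Psi$ over each class of $\Lambda$ to a fixed modulus is a Riemann sum of mesh $O(A^{-\delta})$. Consequently $\sum_{F\in\Lambda}\Psi(\ff)$ is approximated by the integral of $\Psi$ over $(\Lambda\otimes\R)\times\prod_p(\Lambda\otimes\Z_p)$, with the Haar measures normalized by $\Lambda$. The error is $o(1)$ times the measure of the part where $\ff_\infty\in3\cK$.

By the product formula, we may replace these Haar measures by the measures $\prod_a\dirac(F(\xx_a))\,dF$, since the latter come from a rational volume form on $\Lambda\otimes\Q$. Using \eqref{eq:FP}, Lemma~\ref{lem:local}(i) and \eqref{eq:D}, we obtain
\begin{equation}\label{eq:tuple}
\frac{\q}{A^N}\sum_{F\in\Lambda}\Psi(\ff)=\Bigl(\frac{\q}{AX^d}\Bigr)^j\Bigl(\Phi_\Psi\prod_{p>z}\Phi_p+o(D)\Bigr)
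\end{equation}
uniformly in the tuple, where
\[
\Phi_\Psi=\int\Psi(\ff)\prod_{v=\infty\text{ or }v\le z}\ \prod_{a\le j}\dirac(P_v(\ff_v;\yy_{a,v}))\,d\ff .
\]
Moreover, $\Phi_\Psi\le\Phi_\Psi\prod_{p>z}\Phi_p\ll_\eta D$, uniformly in $z$ and $\Psi$.

If $\Phi_p\ne1$ for some $p>z$, then $j\ge2$ and $D\gg z$. By Lemma~\ref{lem:ui}, omitting the product over $p>z$ changes the mean over all tuples by $O_\eta(z^{-\delta})$. The function $\Phi_\Psi$ is jointly continuous in the $\yy_{a,v}$ and the $\varpi_v$, as long as the $\yy_{a,v}$ are independent. By Lemma~\ref{lem:ui} it is uniformly integrable. So Lemma~\ref{lem:count}(ii) and (G1) show that its mean over the tuples converges to its mean over $(\Omega_{\infty,\eta}\times\prod_{p\le z}\Omega_p)^j$. Finally,
\[
\#\cX_\eta\cdot\frac{\q}{AX^d}\sim\mu\,\frac{\vol\Omega_{\infty,\eta}}{\vol\Omega_\infty},
\]
and Lemma~\ref{lem:local}(ii) completes the proof.
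\end{proof}

\begin{lemma}\label{lem:dependent}
Let $S'(F)$ be the number of pairs $(I,x)$, where $I$ is an independent set of fewer than $k$ zeros of $F$ in $\cG\cap\cX_\eta$, and $x\notin I$ is another such zero lying in the span of $I$. If $\mu\ll1$, then $\E[S']=o(1)$.
\end{lemma}

\begin{proof}
If $k=2$, then $S'=0$. Let $k\ge3$ and fix $I$, of size $j$. There are $O(D)$ choices of $x$. By (G2) and Lemma~\ref{lem:product}(ii), some $G\in\Lambda(I)$ of norm $O(A^{1-\delta})$ does not vanish at $x$. Each line $F+\Z G$ contains at most one form vanishing at $x$. By \eqref{eq:tuple}, the forms vanishing on $I\cup\{x\}$ therefore have mass $\ll_\eta A^{-\delta}D\,(\q/(AX^d))^j$. Now sum over $I$ and use Lemma~\ref{lem:ui}.
\end{proof}

\section{Proof of the main results}

Each $V\in\V(A;U)$ has two primitive equations, and both are counted by $\E$. By Proposition~\ref{prop:model}, the total mass of these equations is bounded below. So a set of small mass contains only a small proportion of $\V(A;U)$. If $\cG$ is exhaustive, and $N_F$ denotes the number of zeros of $F$ in $\cX_0$, then \eqref{eq:exh} gives
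\begin{equation}\label{eq:lost}
\E[N_F-S_1]\ll(\eta^\kappa+o(1))\mu .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:long}]
Take the $2$-good set of Proposition~\ref{prop:good}, and put $\Psi=\min(w_\eta^{(z)},T)$. Distinct points are independent, so $S_1^2=S_2+S_1$. Since $\mu\to\infty$, Proposition~\ref{prop:moments} gives
\[
\limsup_{A\to\infty}\E\bigl[(S_1/\mu-\Psi(\ff))^2\bigr]\le\int_{\cF_z}(w_\eta^{(z)}-\Psi)^2\,d\ff+O_\eta(z^{-\delta}).
\]
The integral tends to $0$ as $T\to\infty$.

Choose in turn $c$ small, $\eta$ small, $z$ large and $T$ large. By Proposition~\ref{prop:model} and Chebyshev's inequality, all but an arbitrarily small proportion of $V\in\V(A;U)$ satisfy
\[
w^{(z)}\ge c,\qquad|S_1-\mu w^{(z)}|\le\frac\eps{10}\mu w^{(z)},\qquad|c(V;U)B-\mu w^{(z)}|\le\frac\eps{10}\mu w^{(z)}
\]
once $A$ is large. Since $N_V(B;U)\ge S_1$, this proves Theorem~\ref{thm:long}. For Theorem~\ref{thm:main}, the bound \eqref{eq:lost} and Markov's inequality allow us to assume also that $N_V(B;U)-S_1\le\eps c\mu/10$, which completes the proof.
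\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
We may assume $\psi\le\log A$. For the upper bounds, apply Theorems~\ref{thm:main} and \ref{thm:long} with $B=\psi B_0$, noting that $c(V;U)>0$ for almost all $V$. For the lower bound, apply \eqref{eq:exh} with $B=B_0$. It shows that the forms with a zero in $U$ of height at most $\eta^\kappa B_0$ have mass $O(\eta^\kappa)+o(1)$.
\end{proof}

The last proof uses inclusion--exclusion over independent sets, in the spirit of the sieve for random lattices in \cite{Kim}.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We claim that
\begin{equation}\label{eq:bonf}
\Bigl|(1-u)^{S_1}-\sum_{j<k}\frac{(-u)^jS_j}{j!}\Bigr|\le\frac{u^kS_k}{k!}+S'.
\end{equation}
Let first $u=1$. The claim is clear if $S_1=0$. Otherwise fix a zero $x\in\cG\cap\cX_\eta$. The sum counts the independent sets $I$ of fewer than $k$ zeros, with sign $(-1)^{\#I}$. For $x\notin I$, cancel $I$ against $I\cup\{x\}$ whenever both occur. For each remaining $I$, either $I\cup\{x\}$ is independent of size $k$, or $x$ lies in the span of $I$. This proves \eqref{eq:bonf} for $u=1$. For general $u$, keep each zero independently with probability $u$, apply the case just proved, and take expectations.

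Now fix $\mu>0$ and define $B\asymp B_0$ by \eqref{eq:mu}. Take the exhaustive $k$-good set of Proposition~\ref{prop:good}. Let $\mathcal C\subset\cO_z$ have a boundary of measure zero. Combining \eqref{eq:bonf}, Proposition~\ref{prop:moments}, Lemma~\ref{lem:dependent} and \eqref{eq:lost} with Taylor's formula, we get
\begin{multline}\label{eq:cell}
\limsup_{A\to\infty}\Bigl|\E\bigl[1_{\mathcal C}(\ff)(1-u)^{N_F}\bigr]-\int_{\mathcal C}e^{-u\mu w^{(z)}}d\ff\Bigr|\\
\le\int_{\mathcal C}\frac{2(u\mu w^{(z)})^k}{k!}\,d\ff+O(\mu\eta^\kappa)+O_{\mu,\eta}(z^{-\delta}).
\end{multline}

Let $\beta>0$ be small. By Proposition~\ref{prop:model}(i), there are numbers $0<c_0<\dots<c_J$, independent of $z$, with $c_l\le(1+\beta)c_{l-1}$, such that the sets
\[
\mathcal C_l=\{\ff\in\cO_z\mid c_{l-1}<w^{(z)}\le c_l\}
\]
cover $\cO_z$ up to measure $\beta$. By avoiding countably many values of the $c_l$, we may assume that their boundaries have measure zero.

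Let $z$ be large, and discard the exceptional set of Proposition~\ref{prop:model}(ii). For $\ff\in\mathcal C_l$, the height $t/c(V;U)$ then lies between the values of $B$ that correspond to
\[
\mu=\frac{t}{(1+\beta)c_l}\qquad\text{and}\qquad\mu=\frac{(1+\beta)t}{c_{l-1}}.
\]
For both values, $\mu w^{(z)}=t(1+O(\beta))$ on $\mathcal C_l$. Since $(1-u)^{N_V(B;U)}$ is monotonic in $B$, we may apply \eqref{eq:cell} to these two values and sum over $l$. Divide by the total mass of the equations of $\V(A;U)$, and let in turn $z\to\infty$, $\eta\to0$ and $\beta\to0$. This proves the first assertion.

For the second, take $u=1$. If $t\le k/4$, then $2t^k/k!\le2(e/4)^k\le2e^{-k/4}$. If $t>k/4$, then by monotonicity in $t$ both quantities being compared lie between $0$ and $3e^{-k/4}+o(1)$.
\end{proof}

\end{document}
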